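# Biharmonic Lagrangian surfaces in complex space forms: the complete classification

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify all biharmonic Lagrangian surfaces in two-dimensional complex space forms, with no assumption on the Gaussian curvature, the mean curvature or completeness. In $\mathbb C^2$ and $\mathbb CH^2$ they are minimal. In $\mathbb CP^2$ they are minimal or open parts of one of two flat tori found by Sasahara. In particular, Chen's conjecture holds for Lagrangian surfaces in $\mathbb C^2$. More generally, we classify the Lagrangian surfaces satisfying $\Delta H=\lambda H$ for any real constant $\lambda$. The proof needs no computer algebra.

## 1. Introduction

Let $\widetilde M^2(4\epsilon)$ denote $\mathbb CH^2(-4)$, $\mathbb C^2$ or $\mathbb CP^2(4)$ according as $\epsilon=-1$, $0$ or $1$. Let $f:M\to\widetilde M^2(4\epsilon)$ be a smooth Lagrangian immersion of a connected surface, with mean curvature vector $H$. Write $\Delta=-\operatorname{tr}\widetilde\nabla^2$ for the rough Laplacian on $f^*T\widetilde M$.

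The immersion is *biharmonic* if $\Delta H=\sum_j\widetilde R(H,e_j)e_j$, where $(e_j)$ is an orthonormal tangent frame [9]. For a Lagrangian surface this reads
$$\Delta H=5\epsilon H \tag{1.1}$$
(see [6, 8]). A biharmonic immersion is *proper* if it is not minimal. Chen's conjecture [2] asserts that Euclidean spaces contain no proper biharmonic submanifolds.

### Previous results

Let $\pi:S^5(1)\to\mathbb CP^2(4)$ be the Hopf fibration. Sasahara [13] proved that a proper biharmonic Lagrangian surface with **constant mean curvature** is an open part of one of the tori
$$\mathbb T_\pm=\pi\left(S^1\Big(\sqrt{\tfrac{9\pm\sqrt{41}}{20}}\Big)\times S^1\Big(\sqrt{\tfrac{11\mp\sqrt{41}}{40}}\Big)\times S^1\Big(\sqrt{\tfrac{11\mp\sqrt{41}}{40}}\Big)\right).$$
Maeta and Urakawa [11] studied the problem when $H/|H|$ is parallel. Luo and Wang studied the Hamiltonian stationary case, as reported in [8].

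The strongest results known to us are two theorems from 2026. Each reaches the conclusion of [13] under a different hypothesis.

- Sasahara [14] assumes that the surface is **$H$-umbilical**. He also treats $H$-umbilical submanifolds of higher dimension.
- Fu, Luo and Oniciuc [8, Theorem 1.1] assume **constant Gaussian curvature**.

For surfaces in $\mathbb R^4$, Chen's conjecture was recently proved for simple rotational surfaces by Maeta [10], and for surfaces with flat normal bundle by Fu, Hong and Yang [7]. A Lagrangian surface has flat normal bundle only if it is flat.

### New results

We remove all auxiliary hypotheses.

**Theorem 1.** *A Lagrangian immersion $f:M\to\widetilde M^2(4\epsilon)$ of a connected surface is proper biharmonic if and only if $\epsilon=1$ and, up to a holomorphic isometry, $f(M)$ is an open part of $\mathbb T_+$ or $\mathbb T_-$.*

*In particular, every biharmonic Lagrangian surface in $\mathbb C^2$ or $\mathbb CH^2$ is minimal, and every one in $\mathbb CP^2$ has constant mean curvature.*

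This is the case $\lambda=5\epsilon$ of the next theorem. For $\epsilon=\pm1$, give $\mathbb C^3$ the Hermitian form
$$(z,z')=\epsilon z_0\bar z_0'+z_1\bar z_1'+z_2\bar z_2',$$
and let $\pi:\{(z,z)=\epsilon\}\to\widetilde M^2(4\epsilon)$ be the Hopf fibration.

**Theorem 2.** *Let $f:M\to\widetilde M^2(4\epsilon)$ be a non-minimal Lagrangian immersion of a connected surface. Suppose that $\Delta H=\lambda H$ for a constant $\lambda\in\mathbb R$. Then $\lambda>0$, $M$ is flat, and the second fundamental form is parallel. Up to a holomorphic isometry, $f(M)$ is an open part of one of the following surfaces.*

**(i)** *For $\epsilon=0$: the cylinder $S^1(\lambda^{-1/2})\times\mathbb R$ or the torus $S^1(\lambda^{-1/2})\times S^1(\lambda^{-1/2})$.*

**(ii)** *For $\epsilon=\pm1$: the surface $\pi(\phi_c(\mathbb R^2))$, where*
$$c>0,\qquad 2c^2\ne\epsilon,\qquad \lambda=2c^2+c^{-2}-2\epsilon,$$
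*and, with $\kappa=\sqrt{|c^2+\epsilon|}$,*
$$
\phi_c(x,y)=\begin{cases}
\kappa^{-1}\big(ce^{-i\epsilon x/c},\ e^{icx}\cos\kappa y,\ e^{icx}\sin\kappa y\big), & c^2+\epsilon>0,\\[2pt]
e^{ix}\big(1-ix+\tfrac12y^2,\ -ix+\tfrac12y^2,\ y\big), & \epsilon=-1,\ c=1,\\[2pt]
\kappa^{-1}\big(e^{icx}\cosh\kappa y,\ e^{icx}\sinh\kappa y,\ ce^{ix/c}\big), & \epsilon=-1,\ c<1.
\end{cases}
$$

*Conversely, each of these surfaces is Lagrangian and non-minimal, and satisfies $\Delta H=\lambda H$.*

The surfaces in this list are known examples (compare [3]). What is new is that there are no others.

Section 2 rewrites $\Delta H=\lambda H$ as a first-order system in a null frame normalized by $|H|$. Section 3 contains the main new step: the integrability conditions of this system force the surface to be $H$-umbilical. Section 4 shows that $H$ is then parallel, and Section 5 identifies the surfaces.

## 2. A first-order system

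### 2.1. The tensor equations

Let $B$ be the second fundamental form and $K$ the Gaussian curvature. Define a tensor $A$, the cubic form $C$ and a tangent vector field $T$ by
$$B(X,Y)=JA_XY,\qquad C(X,Y,W)=\langle A_XY,W\rangle,\qquad H=JT.$$
Thus $2T=\sum_jA_{e_j}e_j$. We use the standard structure equations of a Lagrangian surface in a complex space form [4, 5]. The tensors $C$ and $\nabla C$ are totally symmetric, and
$$\widetilde\nabla_XY=\nabla_XY+JA_XY,\qquad \widetilde\nabla_XJY=J\nabla_XY-A_XY,$$
$$K=\epsilon+\langle A_{e_1}e_1,A_{e_2}e_2\rangle-|A_{e_1}e_2|^2. \tag{2.1}$$

Tracing $\nabla C$ shows that $\langle\nabla_XT,Y\rangle$ is symmetric in $X,Y$, and that $\sum_j(\nabla_{e_j}A)_{e_j}Y=2\nabla_YT$. The first fact and the Ricci identity give
$$\operatorname{tr}\nabla^2T=\operatorname{grad}\operatorname{div}T+KT.$$
Differentiating $H=JT$ twice, we therefore obtain
$$-\Delta H=J\Big(\operatorname{grad}\operatorname{div}T+KT-\sum_jA_{e_j}^2T\Big)-2\Big(\sum_jA_{e_j}\nabla_{e_j}T+\nabla_TT\Big).$$
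Hence $\Delta H=\lambda H$ is equivalent to the two equations
$$\sum_jA_{e_j}\nabla_{e_j}T+\nabla_TT=0, \tag{2.2}$$
$$\operatorname{grad}\operatorname{div}T=\sum_jA_{e_j}^2T-(K+\lambda)T. \tag{2.3}$$

### 2.2. A normalized null frame

Until the end of Section 4, assume $\Delta H=\lambda H$ and work on the open set $\Omega=\{H\neq0\}$. Choose a local orthonormal frame with $e_1=T/|T|$. Extend the metric, the connection and all tensors complex-linearly to $TM\otimes\mathbb C$. Here the scalar $i$ is unrelated to $J$. Put
$$Z=\frac{e_1-ie_2}{|H|},\qquad \rho=\frac{2}{|H|^2}.$$
Then
$$\langle Z,Z\rangle=0,\qquad \langle Z,\bar Z\rangle=\rho,\qquad \langle T,Z\rangle=1,$$
$$T=\frac{Z+\bar Z}{\rho},\qquad \sum_je_j\otimes e_j=\frac{Z\otimes\bar Z+\bar Z\otimes Z}{\rho}.$$
Define
$$P=\langle\nabla_ZT,Z\rangle,\qquad S=\langle\nabla_ZT,\bar Z\rangle,\qquad \zeta=\frac{C(Z,Z,Z)}{\rho},$$
$$\alpha=\tfrac12(\lambda+\epsilon)\rho,\qquad \beta=\tfrac12(\lambda-\epsilon)\rho.$$
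The function $S$ is real because $\nabla T$ is symmetric.

To interpret $\zeta$, put $a=C_{111}$, $b=C_{112}$ and $c=C_{122}$. Then $a+c=2|H|$ and $C_{222}=-b$, so
$$\zeta=\frac{a-3c-4ib}{a+c}. \tag{2.4}$$
Thus $\zeta$ is real exactly when $b=0$, which is the $H$-umbilical condition on $\Omega$.

**Lemma 3.** *The following equations hold:*
$$[Z,\bar Z]=S(Z-\bar Z), \tag{2.5}$$
$$Z\rho=-(P+S)\rho, \tag{2.6}$$
$$Z\bar\zeta=\bar P+(P-2S)\bar\zeta, \tag{2.7}$$
$$\zeta\bar P+2P+3S=0, \tag{2.8}$$
$$ZS=2+\zeta+|\zeta|^2-\alpha-S(P+S), \tag{2.9}$$
$$Z\bar P=3+\bar\zeta-\beta-2S\bar P. \tag{2.10}$$

*Proof.* Since $Z$ is null, each $\nabla_XZ$ is a multiple of $Z$. Differentiating $\langle T,Z\rangle=1$ determines the multiple:
$$\nabla_ZZ=-PZ,\qquad \nabla_{\bar Z}Z=-SZ.$$
These formulas and their conjugates give (2.5) and (2.6).

The trace formula gives $A_Z\bar Z=\rho T$. Hence $C(Z,Z,\bar Z)=\rho$, and
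$$A_Z\bar Z=Z+\bar Z,\qquad A_ZZ=Z+\zeta\bar Z.$$
It follows that
$$(\nabla_{\bar Z}C)(Z,Z,Z)=\rho\big(\bar Z\zeta+(2S-\bar P)\zeta\big),\qquad (\nabla_ZC)(Z,Z,\bar Z)=\rho P.$$
These are equal by the symmetry of $\nabla C$, and conjugating gives (2.7). The Gauss equation (2.1) becomes
$$K=\epsilon+\frac{\langle A_Z\bar Z,A_Z\bar Z\rangle-\langle A_ZZ,A_{\bar Z}\bar Z\rangle}{\rho^2}=\epsilon+\frac{1-|\zeta|^2}{\rho}. \tag{2.11}$$

Next, $\nabla_ZT=(SZ+P\bar Z)/\rho$. Therefore
$$\Big\langle\sum_jA_{e_j}\nabla_{e_j}T,Z\Big\rangle=\frac{\zeta\bar P+P+2S}{\rho},\qquad \langle\nabla_TT,Z\rangle=\frac{P+S}{\rho},$$
and (2.2) gives (2.8).

We also have $\operatorname{div}T=2S/\rho$ and $A_ZT=(2Z+(1+\zeta)\bar Z)/\rho$. Thus
$$Z(\operatorname{div}T)=\frac{2\big(ZS+S(P+S)\big)}{\rho},$$
$$\Big\langle\sum_jA_{e_j}^2T,Z\Big\rangle=\frac{\langle A_ZT,A_{\bar Z}Z\rangle+\langle A_{\bar Z}T,A_ZZ\rangle}{\rho}=\frac{5+2\zeta+|\zeta|^2}{\rho}.$$
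Pairing (2.3) with $Z$ and using (2.11) gives (2.9).

Finally,
$$K\rho Z=\nabla_Z\nabla_{\bar Z}Z-\nabla_{\bar Z}\nabla_ZZ-\nabla_{[Z,\bar Z]}Z=(\bar ZP-ZS+PS-S^2)Z.$$
Substituting (2.9) and (2.11) yields $\bar ZP=3+\zeta-\beta-2SP$. Its conjugate is (2.10). ∎

## 3. The surface is $H$-umbilical

**Proposition 4.** *The function $\zeta$ is real on $\Omega$.*

*Proof.* Suppose that $\operatorname{Im}\zeta\ne0$ on a nonempty open set. If $S$ vanished identically there, the imaginary part of (2.9) would give $\operatorname{Im}\zeta=0$. After shrinking the set, we may therefore assume that $S$ has no zeros.

**Step 1: a real frame.** Put $w=2-\zeta$ and $s=-S$. Subtracting $\zeta$ times the conjugate of (2.8) from twice (2.8) gives
$$(4-|\zeta|^2)P=3sw.$$
The right side is nonzero, so $|\zeta|^2\ne4$. Hence $t=3s/(4-|\zeta|^2)$ is a smooth, real, nowhere vanishing function, and
$$P=tw,\qquad |\zeta|^2=4-\frac{3s}{t}. \tag{3.1}$$

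Since $w$ is not real, there are unique real vector fields $U,V$ with
$$Z=U+wV.$$
If $g,p,q$ are real functions with $Zg=p+wq$, then $Ug=p$ and $Vg=q$.

**Step 2: the system in this frame.** The conjugate of (2.8) is $\bar\zeta P=-2\bar P-3S$. Substituting it in (2.7) gives $Z\bar\zeta=-\bar P-3S-2S\bar\zeta$, that is,
$$Z\bar w=(t+2s)\bar w-7s. \tag{3.2}$$
Consequently
$$[Z,\bar Z]=(\bar w-w)[U,V]+(Z\bar w-\bar Zw)V=(\bar w-w)\big([U,V]+(t+2s)V\big).$$
By (2.5) this equals $s(\bar w-w)V$. Thus
$$[U,V]=-(t+s)V. \tag{3.3}$$

Since $\alpha$ is a constant multiple of $\rho$, equations (2.6), (2.9) and (3.1) give
$$Z\alpha=(s-tw)\alpha,\qquad Zs=s^2+\frac{3s}{t}+\alpha-8+w(1-ts).$$
Equation (2.10) reads $Z(t\bar w)=5-\beta-\bar w+2st\bar w$. With (3.2), it gives
$$Zt=-(1+t^2)+w\,\frac{5-\beta+7st}{|w|^2}.$$
Write $k=Vt$; its explicit value will not be needed. We have shown that
$$
\begin{aligned}
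U\alpha&=s\alpha, & V\alpha&=-t\alpha,\\
Us&=s^2+\frac{3s}{t}+\alpha-8,\qquad & Vs&=1-ts,\\
Ut&=-(1+t^2), & Vt&=k.
\end{aligned} \tag{3.4}
$$

**Step 3: two integrability conditions.** From (3.4),
$$
\begin{aligned}
U(Vs)&=t^2s-ts^2-2s-t\alpha+8t,\\
V(Us)&=-2ts^2-s+\frac3t-\frac{3sk}{t^2}-t\alpha,\\
(t+s)Vs&=t+s-t^2s-ts^2.
\end{aligned}
$$
By (3.3), the first line minus the second plus the third is zero. This says $9t-3/t+3sk/t^2=0$, or
$$sk=t-3t^3. \tag{3.5}$$

Applying (3.3) to $t$ gives
$$Uk=V(Ut)-(t+s)k=-(3t+s)k.$$
Differentiating (3.5) along $U$ therefore yields
$$(\alpha-8)k+\Big(\frac3t-3t\Big)sk=-(1-9t^2)(1+t^2).$$
By (3.5), the second term on the left is $3(1-t^2)(1-3t^2)$. Hence
$$(8-\alpha)k=4-20t^2. \tag{3.6}$$

**Step 4: the contradiction.** Differentiating (3.5) and (3.6) along $V$ gives
$$s\,Vk=(ts-9t^2)k,\qquad (8-\alpha)\,Vk=-t(40+\alpha)k.$$
Multiply the first equation by $8-\alpha$ and the second by $s$, and subtract:
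$$48t\,sk-9t^2(8-\alpha)k=0.$$
Substituting (3.5) and (3.6), we obtain
$$0=48t(t-3t^3)-9t^2(4-20t^2)=12t^2(1+3t^2).$$
This is impossible, because $t$ is real and nonzero. ∎

## 4. The mean curvature vector is parallel

For $\lambda=5\epsilon$ one could now invoke [14]. We give an argument that works for every $\lambda$. As in [14], we reduce to ordinary differential equations along $e_1$. A residue computation then replaces the polynomial elimination used there.

**Proposition 5.** *We have $P=S=0$ on $\Omega$.*

*Proof.* By Proposition 4, the imaginary part of (2.8) is $(2-\zeta)\operatorname{Im}P=0$. Suppose $\operatorname{Im}P\neq0$ on an open set. Then $\zeta=2$ there, and (2.7) gives $\bar P+2P-4S=0$. The imaginary part of this equation is $\operatorname{Im}P=0$, a contradiction.

So $P$ is real. By (2.8) we can write
$$P=3v,\qquad S=-(2+\zeta)v$$
with $v$ real. Suppose $v\ne0$ at some point. Restrict to an arc of the integral curve of $\operatorname{Re}Z$ through that point on which $v$ has no zeros. A prime denotes differentiation along this arc. Introduce the polynomials
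$$Q=(2\zeta+1)(\zeta+3),\qquad D=3\zeta^2+14\zeta+13,\qquad G=\zeta^2+2\zeta+3.$$
Equations (2.6), (2.7) and (2.10) become
$$\rho'=(\zeta-1)v\rho,\qquad \zeta'=Qv,\qquad 3v'=3+\zeta-\beta+6(2+\zeta)v^2. \tag{4.1}$$
Equation (2.9) becomes
$$-Qv^2-(2+\zeta)v'=2+\zeta+\zeta^2-\alpha+(2+\zeta)(1-\zeta)v^2.$$
Eliminating $v'$ gives
$$3Dv^2+4G=3\alpha+(2+\zeta)\beta=\ell(\zeta)\rho, \tag{4.2}$$
where $\ell(\zeta)=\tfrac12\big(3(\lambda+\epsilon)+(2+\zeta)(\lambda-\epsilon)\big)$.

The roots $(-7\pm\sqrt{10})/3$ of $D$ are simple and are not roots of $Q$ or $G$. After shrinking the arc, we may assume that $D(\zeta)$ has no zeros on it and that one of the following holds:

- **(a)** $\zeta$ is constant, equal to $-3$ or $-\tfrac12$;
- **(b)** $\zeta'$ has no zeros.

By (4.2),
$$v^2=\eta_0(\zeta)+\eta_1(\zeta)\rho,\qquad \eta_0=-\frac{4G}{3D},\qquad \eta_1=\frac{\ell}{3D}.$$
Differentiate this identity, use (4.1), and divide by $v$. The result is
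$$r_0(\zeta)+r_1(\zeta)\rho=0, \tag{4.3}$$
where $r_0$ and $r_1$ are the rational functions
$$r_0=3Q\frac{d\eta_0}{d\zeta}-12(2+\zeta)\eta_0-2(3+\zeta),\qquad r_1=3Q\frac{d\eta_1}{d\zeta}-9(3+\zeta)\eta_1+\lambda-\epsilon.$$

*Case (a).* We have $\eta_0(-3)=4$ and $\eta_0(-\tfrac12)=-\tfrac49$. Hence $r_0(-3)=48$ and $r_0(-\tfrac12)=3$. Both values are nonzero, so (4.3) forces $\rho$ to be constant. This contradicts $\rho'=(\zeta-1)v\rho\ne0$.

*Case (b).* Use $\zeta$ as the parameter on the arc. The function $r_0$ has a double pole at each root of $D$, so it is not identically zero. By (4.3), $r_1$ is not identically zero either, and on some interval $\rho$ equals the nonzero rational function $r=-r_0/r_1$ of $\zeta$. By (4.1),
$$\frac1r\frac{dr}{d\zeta}=\frac{\zeta-1}{(2\zeta+1)(\zeta+3)}$$
on that interval, and hence as an identity of rational functions. The right side has residue $4/5$ at $\zeta=-3$. But the logarithmic derivative of a nonzero rational function has only integer residues.

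Both cases are impossible, so $v\equiv0$. ∎

## 5. Proofs of the theorems

**Proof of Theorem 2.** Since $f$ is not minimal, $\Omega$ is nonempty. By Proposition 5 and (2.6), $|H|$ is a positive constant on each component of $\Omega$. Such a component is then both open and closed in $M$, so $\Omega=M$.

Since $P=S=0$, the frame $e_1,e_2$ is parallel and $M$ is flat. By (2.7), the real function $\zeta$ is constant. By (2.4), there are constants $a,c$ such that
$$A_{e_1}e_1=ae_1,\qquad A_{e_1}e_2=ce_2,\qquad A_{e_2}e_2=ce_1,\qquad a+c\ne0. \tag{5.1}$$
In particular, the second fundamental form is parallel.

For any Lagrangian surface satisfying (5.1) with constants $a,c$ in a parallel orthonormal frame, $T=\frac12(a+c)e_1$ is parallel. So (2.2) holds automatically, while (2.1) and (2.3) become
$$ac-c^2+\epsilon=0,\qquad \lambda=a^2+c^2. \tag{5.2}$$
In particular $\lambda>0$.

Replacing $e_1$ by $-e_1$ changes $(a,c)$ to $(-a,-c)$. Up to this change, the solutions of (5.2) with $a+c\neq0$ are as follows.

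- If $\epsilon=0$, then $(a,c)=(\sqrt\lambda,0)$ or $a=c=\sqrt{\lambda/2}$.
- If $\epsilon=\pm1$, then $c>0$, $a=c-\epsilon/c$, $2c^2\ne\epsilon$ and $\lambda=2c^2+c^{-2}-2\epsilon$.

We now realize each solution. For $\epsilon=0$ take, respectively,
$$\phi=\big(a^{-1}e^{iax},\,y\big),\qquad \phi=\frac1{\sqrt2\,c}\big(e^{ic(x+y)},\,e^{ic(x-y)}\big).$$
These parametrize the cylinder and the torus in (i). For $\epsilon=\pm1$ take $\phi=\phi_c$.

In every case, direct differentiation shows that $\phi_x,\phi_y$ are orthonormal for the Hermitian form, and that
$$\phi_{xx}=ia\phi_x-\epsilon\phi,\qquad \phi_{xy}=ic\phi_y,\qquad \phi_{yy}=ic\phi_x-\epsilon\phi.$$
For $\epsilon=\pm1$ we also have $(\phi,\phi)=\epsilon$ and $(\phi_x,\phi)=(\phi_y,\phi)=0$. So $\phi$ is horizontal, and $\pi$ preserves its induced metric and second fundamental form [12].

Put $F=\phi$ if $\epsilon=0$, and $F=\pi\circ\phi$ otherwise. Then $F$ is a Lagrangian isometric immersion of the Euclidean plane satisfying (5.1) in the frame $\partial_x,\partial_y$. It is non-minimal, and by (5.2) it satisfies $\Delta H=\lambda H$. This proves the converse assertion.

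It remains to compare $f$ with the corresponding $F$. On the universal cover $\widehat M$ of $M$, the parallel frame $e_1,e_2$ is globally defined. Its dual coframe is $dx,dy$ for a local isometry $(x,y):\widehat M\to\mathbb R^2$. The lift of $f$ and the map $F\circ(x,y)$ are Lagrangian isometric immersions of $\widehat M$ with the same cubic form. By the standard uniqueness theorem for Lagrangian immersions (see [4]), two such immersions of a connected manifold differ by a holomorphic isometry of $\widetilde M^2(4\epsilon)$. ∎

**Proof of Theorem 1.** By (1.1), apply Theorem 2 with $\lambda=5\epsilon$. Since $\lambda>0$, we have $\epsilon=1$. The equation $2c^2+c^{-2}-2=5$ gives
$$c^2=\frac{7\pm\sqrt{41}}4,$$
and neither value equals $\frac12$. The unitary map
$$(z_0,z_1,z_2)\mapsto\Big(z_0,\frac{z_1+iz_2}{\sqrt2},\frac{z_1-iz_2}{\sqrt2}\Big)$$
carries $\pi(\phi_c(\mathbb R^2))$ onto $\pi\big(S^1(R_0)\times S^1(R_1)\times S^1(R_1)\big)$, where
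$$R_0^2=\frac{c^2}{1+c^2}=\frac{9\pm\sqrt{41}}{20},\qquad R_1^2=\frac1{2(1+c^2)}=\frac{11\mp\sqrt{41}}{40}.$$
These are the tori $\mathbb T_\pm$. They are proper biharmonic by the converse part of Theorem 2. ∎

Theorem 2 also gives a Lagrangian analogue of Chen's theorem [1] that null 2-type surfaces in $\mathbb R^3$ are circular cylinders. An immersion $f$ into Euclidean space is of *null 2-type* if $f=f_0+f_1$, where $f_0,f_1$ are nonconstant, $\Delta f_0=0$, and $\Delta f_1=\lambda f_1$ for a constant $\lambda\neq0$.

**Corollary 6.** *A connected Lagrangian surface of null 2-type in $\mathbb C^2$ is an open part of a circular cylinder.*

*Proof.* We have $-2H=\Delta f=\lambda f_1$. So $f$ is non-minimal and $\Delta H=\lambda H$, and Theorem 2(i) applies. On the torus, $f_0=f+2H/\lambda$ is constant, so only the cylinder remains. ∎
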